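\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Eberlein compacta, subadditive functions, and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We study whether weak compactness properties are determined by small continuous images
  and small subspaces. Answering a question of Farah and Magidor, we construct in ZFC a
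  Corson compactum of weight $\aleph_2$ that is not Eberlein, or even Gul'ko, although all
  of its continuous images of weight at most $\aleph_1$ are uniform Eberlein. We then
  characterize, under CH, the Banach spaces all of whose subspaces are weakly compactly
  generated. It follows that, relative to a supercompact cardinal, it is consistent that a
  Banach space is weakly compactly generated whenever all of its subspaces of density at
  most $\aleph_1$ are.
\end{abstract}
\maketitle

\section{Introduction}

This paper settles two reflection problems, one about compact spaces and one about Banach
spaces. We first recall the classes involved.

A \emph{compactum} is a compact Hausdorff space. It is \emph{Eberlein} if it is homeomorphic
to a weakly compact subset of a Banach space, and \emph{uniform Eberlein} if that Banach
space can be taken to be a Hilbert space. It is \emph{Corson} if it is homeomorphic to a set
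of countably supported elements of some power of $\mathbb{R}$. We will also need one
intermediate class.

\begin{definition}
  Let $K$ be a compactum, and let $C_p(K)$ be $C(K)$ with the topology of pointwise
  convergence. $K$ is \emph{Gul'ko} if $C_p(K)$ is a Lindel\"{o}f $\Sigma$-space. This means
  that there are a cover of $C_p(K)$ by compact sets and a countable family $\mc{N}$ such
  that, whenever $C$ belongs to the cover and $O \supseteq C$ is open, some $N \in \mc{N}$
  satisfies $C \subseteq N \subseteq O$.
\end{definition}

The following implications are classical:
\[
  \text{uniform Eberlein} \Rightarrow \text{Eberlein} \Rightarrow \text{Gul'ko}
  \Rightarrow \text{Corson}.
\]
A Banach space $X$ is \emph{weakly compactly generated} (WCG) if it is the closed linear span
of a weakly compact set. It is \emph{weakly Lindel\"{o}f determined} (WLD) if its dual ball
$B_{X^*}$ is Corson in the weak$^*$ topology. Every WCG space is WLD.

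\begin{definition}
  Let $\kappa$ be an uncountable cardinal. A class of compacta \emph{reflects below $\kappa$}
  if it contains every compactum all of whose continuous images of weight less than $\kappa$
  belong to it.
\end{definition}

Our references for background are \cite{jech} for set theory and \cite{hmvz} for Banach
spaces. Continuous images are Hausdorff, Banach spaces are real, and their subspaces are
closed. Subsets of dual balls carry the weak$^*$ topology. For $D \subseteq X^*$, we write
$D_\perp$ for the set of $x \in X$ at which all members of $D$ vanish. The letter $\theta$
always denotes a sufficiently large regular cardinal.

\subsection{Small continuous images}

Tkachenko and Tkachuk asked whether the Eberlein compacta and the Corson compacta reflect
below $\aleph_2$ (see \cite{magidor_plebanek}). A failure of stationary reflection gives a
negative answer for both classes.

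\begin{theorem}[Magidor-Plebanek, \cite{magidor_plebanek}] \label{mp_thm}
  Suppose some stationary subset of $\{\alpha < \omega_2 \mid \mathrm{cf}(\alpha) = \omega\}$
  does not reflect. Then there is a compactum that is not Corson, but all of whose continuous
  images of weight at most $\aleph_1$ are uniform Eberlein.
\end{theorem}

For Corson compacta, some hypothesis beyond ZFC is needed.

\begin{theorem}[Farah-Magidor, \cite{farah_magidor}] \label{fm_thm}
  In the model obtained by L\'{e}vy collapsing a supercompact cardinal to $\aleph_2$, the
  class of Corson compacta reflects below $\aleph_2$.
\end{theorem}

The case of Eberlein compacta was left open in Section 5 of \cite{farah_magidor}.

\begin{question}[Farah-Magidor, \cite{farah_magidor}]
  Does the analogue of Theorem \ref{fm_thm} hold for Eberlein compacta?
\end{question}

We show that the analogue fails, in their model and in every other.

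\begin{theorem} \label{zfc_thm}
  Suppose $2 \leq n < \omega$. There is a Corson compactum of weight $\aleph_n$ that is not
  Gul'ko, but all of whose continuous images of weight less than $\aleph_n$ are uniform
  Eberlein.
\end{theorem}

Thus no class lying between the uniform Eberlein compacta and the Gul'ko compacta reflects
below any $\aleph_n$. Neither do the Radon-Nikod\'{y}m compacta, since a Corson compactum is
Radon-Nikod\'{y}m exactly when it is Eberlein \cite{osv}. In view of Theorem \ref{fm_thm}, one
cannot ask for a ZFC example that is not Corson.

Our construction resembles one in Section 5 of Lambie-Hanson's paper \cite{lambie_hanson}. There a single
coherent sequence is replaced by an indexed family of them, in which any two limit ordinals
cohere from some index on. One then walks along the family, letting the index change on the
way. The traces of these walks split a tree into few antichains, even though the tree has a
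narrow ascent path. As observed in \cite{lambie_hanson}, an ascent path through a tree with no
cofinal branch gives rise to a function of the following kind.

\begin{definition}
  Let $\lambda < \kappa$ be infinite regular cardinals. A function
  $c:[\kappa]^2 \rightarrow \lambda$ is \emph{subadditive} if
  \[
    c(\alpha, \gamma) \leq \max(c(\alpha, \beta), c(\beta, \gamma)) \quad \text{and} \quad
    c(\alpha, \beta) \leq \max(c(\alpha, \gamma), c(\beta, \gamma))
  \]
  whenever $\alpha < \beta < \gamma < \kappa$. It is \emph{unbounded} if it takes cofinally
  many values on the pairs from each unbounded subset of $\kappa$.
\end{definition}

Consistently, there is no unbounded subadditive function from $[\omega_2]^2$ to $\omega$
(see \cite{lambie_hanson}). However, Todorcevic's method of walks \cite{todorcevic} provides
one from $[\omega_{j+1}]^2$ to $\omega_j$ for every $j < \omega$. We will walk down these
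functions in turn, with the index found at one step serving as the ordinal for the next.
There are only countably many traces, and they will decompose every small part of our space.
This yields the following more general statement.

\begin{theorem} \label{tower_thm}
  Suppose $\omega = \kappa_0 < \kappa_1 < \ldots < \kappa_n = \kappa$ are regular cardinals,
  $\kappa > \omega_1$, and, for $1 \leq j \leq n$, there is an unbounded subadditive function
  $c_j:[\kappa_j]^2 \rightarrow \kappa_{j-1}$. Let $\mc{S} \subseteq [\kappa]^{\aleph_0}$ be
  stationary. Then there is a Corson compactum of weight at most $|\mc{S}|$ that is not
  Gul'ko, but all of whose continuous images of weight less than $\kappa$ are uniform
  Eberlein.
\end{theorem}

Under CH, we can say exactly where reflection begins. Following Bagaria and Magidor
\cite{bagaria_magidor}, call $\kappa$ \emph{$\omega_1$-strongly compact} if every
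$\kappa$-complete filter extends to a countably complete ultrafilter.

\begin{theorem} \label{compact_thm}
  Suppose $\mathrm{CH}$ holds and $\kappa$ is an uncountable cardinal. The class of Eberlein
  compacta reflects below $\kappa$ if and only if $\kappa$ is $\omega_1$-strongly compact.
\end{theorem}

\subsection{Small subspaces of Banach spaces}

From the hypothesis of Theorem \ref{mp_thm}, Magidor and Plebanek also obtain a Banach space
that is not WCG although all of its subspaces of density at most $\aleph_1$ are. This raises
a second question.

\begin{question} \label{wcg_question}
  Is it consistent that a Banach space is WCG whenever all of its subspaces of density at
  most $\aleph_1$ are WCG?
\end{question}

With ``subspace of a WCG space'' in place of ``WCG,'' Theorem \ref{zfc_thm} gives a negative
answer (see Corollary \ref{banach_cor}). These two properties differ, by a theorem of
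Rosenthal \cite{rosenthal}, and Question \ref{wcg_question} itself turns out to have a positive
answer. To show this, we determine when all subspaces of a given space are WCG.

\begin{definition}
  Let $X$ be a Banach space.
  \begin{enumerate}
    \item For $\varepsilon > 0$, a set $U \subseteq X^*$ is \emph{$\varepsilon$-thin} if there
      is a countable $D \subseteq X^*$ such that $|u(x)| \leq \varepsilon \|x\|$ for all
      $u \in U$ and $x \in D_\perp$.
    \item $X^*$ is \emph{thinly fragmented} if, for every $\varepsilon > 0$, every non-empty
      compact $W \subseteq B_{X^*}$ has a non-empty, relatively open, $\varepsilon$-thin
      subset.
  \end{enumerate}
\end{definition}

Sets of norm diameter at most $\varepsilon$ are $\varepsilon$-thin, so Asplund spaces have
thinly fragmented duals. So do separable spaces.

\begin{theorem} \label{hereditary_thm}
  Consider the following statements about a Banach space $X$:
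  \begin{enumerate}
    \item $X$ is WLD and $X^*$ is thinly fragmented;
    \item every subspace of $X$ is WCG;
    \item $X$ is WLD and every subspace of $X$ of density at most $\aleph_1$ is WCG.
  \end{enumerate}
  Then $(1) \Rightarrow (2) \Rightarrow (3)$. If $\mathrm{CH}$ holds, all three are equivalent.
\end{theorem}

\begin{theorem} \label{wcg_thm}
  In the model obtained by L\'{e}vy collapsing a supercompact cardinal to $\aleph_2$, a Banach
  space is WCG whenever all of its subspaces of density at most $\aleph_1$ are WCG.
\end{theorem}

\begin{remark}
  Some large cardinal is needed for Theorem \ref{wcg_thm}, because of the example of Magidor
  and Plebanek. Also, CH cannot be dropped from Theorem \ref{hereditary_thm}. If
  $\mathfrak{b} > \aleph_1$, then every subspace of density $\aleph_1$ of a WCG space is WCG
  (see \cite{aviles}), so Rosenthal's space satisfies (3) but not (2).

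  The implication $(1) \Rightarrow (2)$ extends the classical theorem that Asplund WLD spaces
  are WCG (see \cite{osv} and \cite{hmvz}). Its topological relatives include Alster's theorem
  on scattered Corson compacta \cite{alster} and the generalization of that theorem by
  Avil\'{e}s and Krupski \cite{aviles_krupski}.
\end{remark}

\section{Topological preliminaries} \label{prelim_sect}

In this section, we reduce the construction of our compacta to a combinatorial problem. We
will use the following results. The third is a standard consequence of the
Stone-Weierstrass theorem.

\begin{fact} \label{eberlein_fact}
  Let $K$ be a compactum and $X$ a Banach space.
  \begin{enumerate}
    \item \textup{(Amir-Lindenstrauss, \cite{amir_lindenstrauss})} $K$ is Eberlein if and only
      if $C(K)$ is WCG. If $X$ is WCG, then $B_{X^*}$ is Eberlein.
    \item \textup{(Benyamini-Rudin-Wage, \cite{brw})} The Eberlein compacta and the uniform
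      Eberlein compacta are both closed under continuous images.
    \item If $K \subseteq \mathbb{R}^\Gamma$ and $\lambda$ is infinite, then every continuous
      image of $K$ of weight at most $\lambda$ is a continuous image of the projection of $K$
      to some set of at most $\lambda$ coordinates.
  \end{enumerate}
\end{fact}

It follows that $K$ is Eberlein as soon as $C(K)$ embeds isomorphically in a WCG space $X$.
Indeed, the adjoint of the embedding maps $B_{X^*}$ onto a compactum containing a copy of $K$.

\begin{definition}
  Let $\kappa$ be an uncountable cardinal. A \emph{$\kappa$-family} is an infinite family
  $\vec{f} = \langle f_y \mid y \in Y \rangle$ of functions into $\omega$ such that the domains
  of any fewer than $\kappa$ of them have a common point.
  \begin{enumerate}
    \item A sequence $\langle y_k \mid k < \omega \rangle$ from $Y$ is \emph{divergent} if there
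      are no $k < \ell < \omega$ and $\beta \in \dom(f_{y_k}) \cap \dom(f_{y_\ell})$ such that
      $f_{y_k}(\beta) = f_{y_\ell}(\beta) < k$.
    \item $K(\vec{f})$ is the set of all $E \subseteq Y$ such that, for every $\beta$ and every
      $m < \omega$,
      \[
        |\{y \in E \mid \beta \in \dom(f_y) \text{ and } f_y(\beta) = m\}| \leq m + 2.
      \]
  \end{enumerate}
\end{definition}

We regard $K(\vec{f})$ as a subspace of $2^Y$. A set belongs to $K(\vec{f})$ exactly when all
of its finite subsets do. Hence $K(\vec{f})$ is a compactum of weight at most $|Y|$ and is closed
under subsets. It also contains all singletons.

\begin{lemma} \label{family_lemma}
  Suppose $\vec{f} = \langle f_y \mid y \in Y \rangle$ is a $\kappa$-family and $K = K(\vec{f})$.
  \begin{enumerate}
    \item A divergent sequence takes each value finitely often, and its range is in $K$.
    \item Every continuous image of $K$ of weight less than $\kappa$ is uniform Eberlein.
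    \item If $\kappa > \omega_1$, then $K$ is Corson.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\langle y_k \mid k < \omega \rangle$ be divergent, and fix $\beta$ and $m$. At most one
  $k > m$ satisfies $f_{y_k}(\beta) = m$, so at most $m+2$ indices do. As each $f_y$ has
  non-empty domain, (1) follows.

  For (2), by Fact \ref{eberlein_fact}, it is enough to consider the projection $K'$ of $K$ to a
  set $Y' \subseteq Y$ of size less than $\kappa$. Choose
  $\beta \in \bigcap_{y \in Y'} \dom(f_y)$. Send $E \in K'$ to the vector whose
  $y^{\mathrm{th}}$ coordinate is $2^{-f_y(\beta)}$ if $y \in E$ and $0$ otherwise. This vector
  lies in $\ell_2(Y')$, and the square of its norm is at most $\sum_m (m+2)4^{-m}$. The map is
  injective, bounded, and continuous in each coordinate, so it embeds $K'$ in $\ell_2(Y')$ with
  the weak topology.

  For (3), suppose $E \subseteq Y$ has size $\aleph_1$, and choose
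  $\beta \in \bigcap_{y \in E} \dom(f_y)$. The map $y \mapsto f_y(\beta)$ is constant on an
  infinite subset of $E$, so $E \notin K$. Thus all members of $K$ are countable.
\end{proof}

The next lemma contains the usual tests for compacta of this form, which go back to Talagrand
\cite{talagrand} and to Leiderman and Sokolov \cite{leiderman_sokolov}. We include the proofs.

\begin{lemma} \label{test_lemma}
  Suppose $\vec{f} = \langle f_y \mid y \in Y \rangle$ is a $\kappa$-family and $K = K(\vec{f})$.
  \begin{enumerate}
    \item If $K$ is Eberlein, then $Y$ is the union of sets $Y_i$, for $i < \omega$, such that
      $E \cap Y_i$ is finite for all $E \in K$ and $i < \omega$.
    \item If $K$ is Gul'ko, then there are sets $Y_i \subseteq Y$, for $i < \omega$, such that,
      for all $E \in K$ and $y \in Y$, there is $i < \omega$ for which $y \in Y_i$ and
      $E \cap Y_i$ is finite.
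  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\pi_y \in C(K)$ be the $y^{\mathrm{th}}$ coordinate function. These functions are
  distinct. Note also that each $E \in K$ is in the closure of the set of its finite subsets.

  For (1), let $L \subseteq C(K)$ be weakly compact, with dense span. By Krein's theorem, we may
  take $L$ to be absolutely convex. Let $Y_i$ be the set of $y$ such that $\pi_y$ has distance
  less than $1/3$ from $iL$. These sets cover $Y$. Suppose $E \in K$ and
  $\langle y_k \mid k < \omega \rangle$ is an injective sequence from $E \cap Y_i$. Choose
  $g_k \in iL$ with $\|g_k - \pi_{y_k}\| < 1/3$, and let $g \in C(K)$ be a weak cluster point of
  this sequence. Then $g(E) \geq 2/3$, while $g(F) \leq 1/3$ for every finite $F \subseteq E$.
  This contradicts the continuity of $g$.

  For (2), fix a compact cover of $C_p(K)$ and a family $\{N_i \mid i < \omega\}$ witnessing that
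  $K$ is Gul'ko, and let $Y_i = \{y \mid \pi_y \in N_i\}$. Given $E \in K$, put
  $\Pi = \{\pi_y \mid y \in E\}$. An accumulation point of $\Pi$ would take the value $1$ at $E$
  and $0$ at all finite subsets of $E$, so there is none in $C_p(K)$. Given $y \in Y$, choose $C$
  in the cover with $\pi_y \in C$. Then $\Pi \cap C$ is finite and $\Pi \setminus C$ is closed.
  Some $N_i$ therefore contains $C$ and misses $\Pi \setminus C$, and this $i$ is as required.
\end{proof}

Our families will be indexed by countable sets. Whenever a countably infinite set $a$ is under
discussion, $e_a:\omega \rightarrow a$ denotes a bijection fixed in advance.

\begin{lemma} \label{fodor_lemma}
  Suppose $H$ is uncountable, $\mc{S} \subseteq [H]^{\aleph_0}$ is stationary, and
  $Y_i \subseteq \mc{S}$ for $i < \omega$. There is $b \in \mc{S}$ such that, for all
  $i, k < \omega$ with $b \in Y_i$, the set
  $\{a \in Y_i \mid e_a \restriction k = e_b \restriction k\}$ is stationary.
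\end{lemma}

\begin{proof}
  Otherwise, a single pair $(i,k)$ witnesses failure for all $b$ in a stationary set
  $\mc{T} \subseteq Y_i$. Pressing down $k$ times, we find a stationary subset of $\mc{T}$ on
  which $e_b \restriction k$ is constant. The pair $(i,k)$ does not witness failure for any
  member of this subset, a contradiction.
\end{proof}

\section{Compacta from subadditive functions} \label{walk_sect}

Here we prove Theorem \ref{tower_thm} and deduce Theorem \ref{zfc_thm}. We treat a subadditive
function $c$ as symmetric and set $c(\alpha, \alpha) = 0$. With this convention,
\begin{equation} \label{sub_eq}
  c(\alpha, \beta) \leq \max(c(\alpha, \gamma), c(\beta, \gamma))
  \quad \text{whenever } \alpha, \beta \leq \gamma.
\end{equation}

\begin{lemma} \label{selection_lemma}
  Suppose $c:[\kappa]^2 \rightarrow \lambda$ is unbounded and subadditive. For $k < \omega$, let
  $A_k \subseteq \kappa$ be unbounded and let $\zeta_k < \lambda$. Then there are $\xi_k \in A_k$
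  such that $c(\xi_k, \xi_\ell) \geq \zeta_k$ for all $k < \ell < \omega$.
\end{lemma}

\begin{proof}
  For unbounded $A \subseteq \kappa$ and $\zeta < \lambda$, let $B(A, \zeta)$ be the set of
  $\xi < \kappa$ for which $\{\eta \in A \mid c(\xi, \eta) \geq \zeta\}$ is bounded. If
  $\xi, \xi' \in B(A, \zeta)$, then applying (\ref{sub_eq}) with a large enough $\gamma \in A$
  gives $c(\xi, \xi') < \zeta$. Since $c$ is unbounded, $B(A, \zeta)$ is bounded in $\kappa$.

  Choose $\xi_0 \in A_0 \setminus \bigcup_{\ell > 0} B(A_\ell, \zeta_0)$. For $\ell > 0$, replace
  $A_\ell$ by its unbounded subset $\{\eta \in A_\ell \mid c(\xi_0, \eta) \geq \zeta_0\}$. Now
  choose $\xi_1$ in the same way using $\zeta_1$, and continue.
\end{proof}

Fix $\kappa_j$, $c_j$, and $\mc{S}$ as in Theorem \ref{tower_thm}. For $a \in \mc{S}$ and
$1 \leq j \leq n$, let
\[
  \delta_j(a) = \sup\{\xi + 1 \mid \xi \in a \cap \kappa_j\} < \kappa_j.
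\]
Suppose $\delta_n(a) \leq \beta < \kappa$. The \emph{walk from $\beta$ to $a$} is a sequence of
ordinals $\gamma_n, \gamma_{n-1}, \ldots$, with $\delta_j(a) \leq \gamma_j < \kappa_j$. It is
defined together with natural numbers $m_n, m_{n-1}, \ldots$ as follows. Let $\gamma_n = \beta$,
and suppose $\gamma_j$ is given.
\begin{itemize}
  \item Suppose $j > 1$ and there is $m < \omega$ such that $e_a(m) < \kappa_j$ and
    $c_j(e_a(m), \gamma_j) \geq \delta_{j-1}(a)$. Let $m_j$ be the least such $m$, and let
    $\gamma_{j-1} = c_j(e_a(m_j), \gamma_j)$.
  \item If $j > 1$ and there is no such $m$, then the walk \emph{stops at $j$}, and $m_j$ is not
    defined.
  \item If $j = 1$, let $m_1 = c_1(\delta_1(a), \gamma_1)$. The walk then \emph{stops at $1$}.
\end{itemize}
The \emph{trace} of the walk, $\tr(a, \beta)$, is the possibly empty sequence
$\langle m_n, m_{n-1}, \ldots \rangle$. Its length determines where the walk stops.

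Fix an injection $\#:{^{<\omega}}\omega \rightarrow \omega$ such that $\#\sigma$ is at least as
large as each entry of $\sigma$. For $a \in \mc{S}$, define
$f_a:[\delta_n(a), \kappa) \rightarrow \omega$ by $f_a(\beta) = \#\tr(a, \beta)$. As $\kappa$ is
regular, $\vec{f} = \langle f_a \mid a \in \mc{S} \rangle$ is a $\kappa$-family.

\begin{definition}
  Let $k < \omega$. Sets $a, b \in \mc{S}$ are \emph{$k$-apart} if:
  \begin{enumerate}
    \item $c_1(\delta_1(a), \delta_1(b)) \geq k$;
    \item for all $1 < j \leq n$, there are $\xi \in a \cap \kappa_j$ and
      $\eta \in b \cap \kappa_j$ such that
      $c_j(\xi, \eta) \geq \max(\delta_{j-1}(a), \delta_{j-1}(b))$.
  \end{enumerate}
\end{definition}

\begin{lemma} \label{walk_lemma}
  Suppose $a$ and $b$ are $k$-apart and $e_a \restriction k = e_b \restriction k$. Then there is
  no $\beta$ such that $f_a(\beta) = f_b(\beta) < k$.
\end{lemma}

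\begin{proof}
  Suppose $\beta$ is a counterexample. The walks from $\beta$ to $a$ and to $b$ have the same
  trace, all of whose entries are less than $k$. They therefore stop at the same $j$. Since
  $e_a \restriction k = e_b \restriction k$, they also pass through the same ordinals
  $\gamma_n, \ldots, \gamma_j$.

  If $j = 1$, then $c_1(\delta_1(a), \gamma_1) = c_1(\delta_1(b), \gamma_1) < k$. By
  (\ref{sub_eq}), $c_1(\delta_1(a), \delta_1(b)) < k$, contrary to clause (1) of the definition.

  If $j > 1$, let $\xi$ and $\eta$ be as in clause (2). Both are less than $\gamma_j$. As both
  walks stop at $j$, we have $c_j(\xi, \gamma_j) < \delta_{j-1}(a)$ and
  $c_j(\eta, \gamma_j) < \delta_{j-1}(b)$. Now (\ref{sub_eq}) contradicts the choice of $\xi$
  and $\eta$.
\end{proof}

\begin{lemma} \label{apart_lemma}
  Suppose $\mc{T}_k \subseteq \mc{S}$ is stationary for each $k < \omega$. Then there are
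  $a_k \in \mc{T}_k$ such that $a_k$ and $a_\ell$ are $k$-apart for all $k < \ell < \omega$.
\end{lemma}

\begin{proof}
  Let $P_k$ be the set of sequences
  $p = \langle (\xi^p_j, \delta^p_j) \mid 1 \leq j \leq n \rangle$ for which there is
  $a \in \mc{T}_k$ with $\xi^p_j \in a \cap \kappa_j$ and $\delta^p_j = \delta_j(a)$ for all $j$.
  Call a set $P$ of such sequences \emph{dominating} if, for all
  $\alpha_1 < \kappa_1, \ldots, \alpha_n < \kappa_n$, some $p \in P$ satisfies
  $\xi^p_j \geq \alpha_j$ for all $j$. Each $P_k$ is dominating, since every finite subset of
  $\kappa$ is contained in a member of $\mc{T}_k$. If $q$ has length $j-1$ and is an initial
  segment of a member of $P$, let
  \[
    A(P, q) = \{\xi^p_j \mid p \in P \text{ and } p \text{ extends } q\}.
  \]

  We first shrink each $P_k$ in $n$ steps, indexed by $j = n, n-1, \ldots, 1$. At step $j$, for
  every $q$ of length $j-1$ such that $A(P_k, q)$ is bounded in $\kappa_j$, delete all extensions
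  of $q$. There are fewer than $\kappa_j$ such $q$, so a single ordinal below $\kappa_j$ bounds
  $\xi^p_j$ for all $p$ deleted at this step. Hence $P_k$ remains dominating. Moreover, each later
  step deletes either all or none of the extensions of a given $q$ of length $j-1$. At the end,
  then, $P_k$ is non-empty, and $A(P_k, q)$ is unbounded in $\kappa_j$ whenever $q$ has length
  $j-1$ and is an initial segment of a member of $P_k$.

  We now choose $p_k \in P_k$, one coordinate at a time and simultaneously for all $k$. Since
  $\delta^p_1 > \xi^p_1$, the set $\{\delta^p_1 \mid p \in P_k\}$ is unbounded in $\kappa_1$.
  By Lemma \ref{selection_lemma}, we can choose the first coordinates so that
  $c_1(\delta^{p_k}_1, \delta^{p_\ell}_1) \geq k$ for all $k < \ell$.

  Suppose $1 < j \leq n$ and the first $j-1$ coordinates of each $p_k$ have been chosen, forming
  a sequence $q_k$. Let $\zeta = \sup_k \delta^{p_k}_{j-1}$. As $\kappa_{j-1}$ is regular and
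  uncountable, $\zeta < \kappa_{j-1}$. Applying Lemma \ref{selection_lemma} to the sets
  $A(P_k, q_k)$, choose the $j^{\mathrm{th}}$ coordinates so that
  $c_j(\xi^{p_k}_j, \xi^{p_\ell}_j) \geq \zeta$ for all $k < \ell$.

  Finally, let $a_k \in \mc{T}_k$ be any set witnessing that $p_k \in P_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower_thm}]
  Let $K = K(\vec{f})$. By Lemma \ref{family_lemma}, it remains only to show that $K$ is not
  Gul'ko. Suppose it is. Take sets $Y_i \subseteq \mc{S}$ as in (2) of Lemma \ref{test_lemma}, and
  note that they cover $\mc{S}$. Let $b$ be given by Lemma \ref{fodor_lemma}. List
  $\{i \mid b \in Y_i\}$ as $\langle i_k \mid k < \omega \rangle$, with each element appearing
  infinitely often, and let
  \[
    \mc{T}_k = \{a \in Y_{i_k} \mid e_a \restriction k = e_b \restriction k\}.
  \]
  These sets are stationary, so we may choose $a_k \in \mc{T}_k$ as in Lemma \ref{apart_lemma}.
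  By Lemma \ref{walk_lemma}, $\langle a_k \mid k < \omega \rangle$ is divergent. By (1) of Lemma
  \ref{family_lemma}, its range belongs to $K$ and has infinite intersection with every $Y_i$
  containing $b$. This contradicts the choice of the sets $Y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc_thm}]
  For every infinite regular $\lambda$, Todorcevic's function
  $\rho:[\lambda^+]^2 \rightarrow \lambda$ is subadditive and satisfies
  $|\{\xi < \alpha \mid \rho(\xi, \alpha) \leq \zeta\}| < \lambda$ for all $\alpha < \lambda^+$
  and $\zeta < \lambda$ (see Chapters 3 and 9 of \cite{todorcevic}). In particular, it is
  unbounded. We may thus apply Theorem \ref{tower_thm} with $\kappa_j = \omega_j$.

  It is well known that $[\omega_n]^{\aleph_0}$ has a stationary subset of size $\aleph_n$. For
  $n = 1$, take the countably infinite ordinals. For $n > 1$, take the union, over
  $\omega_{n-1} \leq \delta < \omega_n$, of stationary subsets of $[\delta]^{\aleph_0}$ of size
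  $\aleph_{n-1}$. The resulting compactum has weight at most $\aleph_n$. Its weight cannot be
  smaller, since it is not uniform Eberlein.
\end{proof}

\begin{corollary} \label{banach_cor}
  For $2 \leq n < \omega$, there is a Banach space of density $\aleph_n$ that embeds in no WCG
  space, although each of its subspaces of smaller density is contained in a WCG subspace.
\end{corollary}

\begin{proof}
  Take $C(K)$, with $K$ as in Theorem \ref{zfc_thm}. A subspace of smaller density generates a
  closed unital subalgebra of the form $C(K')$, where $K'$ is a continuous image of $K$ of weight
  less than $\aleph_n$. Now apply Fact \ref{eberlein_fact} and the observation following it.
\end{proof}

\section{Reflection at larger cardinals} \label{compact_sect}

We turn to Theorem \ref{compact_thm}. One direction does not need CH.

\begin{lemma}
  If $\kappa$ is $\omega_1$-strongly compact, then the class of Eberlein compacta reflects below
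  $\kappa$.
\end{lemma}

\begin{proof}
  Suppose all continuous images of $K$ of weight less than $\kappa$ are Eberlein. For
  $s \in \mc{P}_\kappa(C(K))$, let $X_s$ be the closed unital subalgebra of $C(K)$ generated by
  $s$. By Fact \ref{eberlein_fact}, $X_s$ is WCG. By \cite{bagaria_magidor}, there is a countably
  complete fine ultrafilter on $\mc{P}_\kappa(C(K))$. Let $j:V \rightarrow M$ be the ultrapower
  embedding, and let $X \in M$ be represented by $s \mapsto X_s$. Since $M$ is closed under
  $\omega$-sequences, $X$ is a Banach space in $V$. By fineness, $j$ restricts to a linear
  isometry of $C(K)$ into $X$. It therefore suffices to show that $X$ is WCG in $V$.

  Let $L \subseteq X$ be, in $M$, a weakly compact set with dense span. Any sequence from $L$
  belongs to $M$, and there it has a subsequence converging weakly to a point of $L$. The
  restriction of any functional in $V$ to the closed span of the sequence is determined by
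  countably many reals. It thus belongs to $M$ and extends there to $X$. So the subsequence
  converges weakly in $V$ as well. By the Eberlein-\v{S}mulian theorem, $L$ is weakly compact
  in $V$.
\end{proof}

For the other direction, assume CH, and let $\mc{F}$ be a $\kappa$-complete filter on a set $I$
that extends to no countably complete ultrafilter. Let $\mc{C}$ be the club of countable
$a \prec H(\theta)$ with $I, \mc{F} \in a$. For $a \in \mc{C}$ and $\beta \in I$, let
\[
  \delta_a = a \cap \omega_1, \qquad A_a = \bigcap (\mc{F} \cap a), \qquad
  \tp(a, \beta) = \{B \in a \cap \mc{P}(I) \mid \beta \in B\}.
\]
For $a, q \in \mc{C}$, define $f_{a,q}:A_a \rightarrow \omega$ by the first of the following
cases that applies.
\begin{enumerate}
  \item[(i)] If there is $m$ such that $e_a(m)$ is a function from $I$ to $\omega_1$ sending
    $\beta$ to $\delta_a$, then $f_{a,q}(\beta) = 2m+1$ for the least such $m$.
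  \item[(ii)] If $\tp(a, \beta) = e_q(m)$ for some $m$, then $f_{a,q}(\beta) = 2m+2$.
  \item[(iii)] Otherwise, $f_{a,q}(\beta) = 0$.
\end{enumerate}
Each $A_a$ is in $\mc{F}$, so these functions form a $\kappa$-family indexed by
$\mc{C} \times \mc{C}$. By Lemmas \ref{family_lemma} and \ref{test_lemma}, the proof of Theorem
\ref{compact_thm} will be finished by the following lemma.

\begin{lemma}
  If $\mc{C} \times \mc{C} = \bigcup_{i < \omega} Y_i$, then some $Y_i$ contains a divergent
  sequence.
\end{lemma}

\begin{proof}
  We begin with the only use of CH.

  \begin{claim} \label{type_claim}
    Suppose $a, b \in \mc{C}$, $a \in b$, $\beta \in A_b$, and case \textup{(i)} fails for $b$
    and $\beta$. Then $\tp(a, \beta) \in b$.
  \end{claim}

  \begin{proof}
    In $b$, fix a sequence of surjections $s_\gamma:\omega \rightarrow \gamma + 1$, for
    $\gamma < \omega_1$. Let $h:I \rightarrow \omega_1$ be in $b$. If $h(\beta) \geq \delta_b$,
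    then $\delta_b = s_{h(\beta)}(t)$ for some $t < \omega$, and the function
    $\beta' \mapsto s_{h(\beta')}(t)$ puts us in case (i). Thus $h(\beta) \in b$. By CH, $b$
    contains an injection $g:\mc{P}(a) \rightarrow \omega_1$. Taking $h = g(\tp(a, \cdot))$ proves
    the claim.
  \end{proof}

  For each $a \in \mc{C}$, Lemma \ref{fodor_lemma} provides $r_a \in \mc{C}$ and $i_a < \omega$
  such that, for every $k < \omega$,
  \begin{equation} \label{root_eq}
    \{q \in \mc{C} \mid (a,q) \in Y_{i_a} \text{ and }
    e_q \restriction k = e_{r_a} \restriction k\} \text{ is stationary.}
  \end{equation}
  For $m < \omega$, choose $\beta^m_a \in A_a$, arranging that $\tp(a, \beta^m_a) = e_{r_a}(m)$ if
  this is possible. Say that $a, b \in \mc{C}$ are \emph{$m$-separated} if some
  $B \in a \cap b \cap \mc{P}(I)$ contains exactly one of $\beta^m_a$ and $\beta^m_b$.

  \begin{claim} \label{split_claim}
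    Suppose $m < \omega$ and $\mc{T}, \mc{T}' \subseteq \mc{C}$ are stationary. Then $\mc{T}$ and
    $\mc{T}'$ have stationary subsets such that each member of the first is $m$-separated from
    each member of the second.
  \end{claim}

  \begin{proof}
    The sets $B \subseteq I$ for which $\{a \in \mc{T} \mid \beta^m_a \notin B\}$ is
    non-stationary form a countably complete proper filter extending $\mc{F}$. It is not an
    ultrafilter, so there is $B$ such that both $\beta^m_a \in B$ and $\beta^m_a \notin B$ hold
    for stationarily many $a \in \mc{T}$. Replacing $B$ by its complement if necessary, assume
    that $\beta^m_b \in B$ for stationarily many $b \in \mc{T}'$. The sets
    $\{a \in \mc{T} \mid B \in a, \ \beta^m_a \notin B\}$ and
    $\{b \in \mc{T}' \mid B \in b, \ \beta^m_b \in B\}$ are as required.
  \end{proof}

  Fix $i < \omega$ and a stationary $\mc{T}_0 \subseteq \mc{C}$ on which $i_a = i$. We recursively
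  choose $a_k \in \mc{T}_k$ and a stationary $\mc{T}_{k+1} \subseteq \mc{T}_k$. First shrink
  $\mc{T}_k$ so that $e_a \restriction k$ is constant on it. By $k$ applications of Claim
  \ref{split_claim}, find stationary $\mc{T}, \mc{T}' \subseteq \mc{T}_k$ such that each member of
  $\mc{T}$ is $m$-separated from each member of $\mc{T}'$ for all $m < k$. Choose
  $a_k \in \mc{T}$, and let $\mc{T}_{k+1} = \{b \in \mc{T}' \mid a_k \in b\}$.

  Once all of the $a_k$ are chosen, use (\ref{root_eq}) to find $q_k \in \mc{C}$ such that
  \[
    (a_k, q_k) \in Y_i, \qquad e_{q_k} \restriction k = e_{r_{a_k}} \restriction k, \qquad
    \bigcup_{\ell < \omega} a_\ell \subseteq q_k.
  \]
  We check that $\langle (a_k, q_k) \mid k < \omega \rangle$ is divergent. Suppose $k < \ell$ and
  $f_{a_k, q_k}(\beta) = f_{a_\ell, q_\ell}(\beta) = v < k$.

  \textbf{Case 1: $v = 2m+1$.} Since $e_{a_k}(m) = e_{a_\ell}(m)$, we get
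  $\delta_{a_k} = \delta_{a_\ell}$. This is impossible, as $a_k \in a_\ell$.

  \textbf{Case 2: $v = 2m+2$.} Here $\tp(a_k, \beta) = e_{q_k}(m) = e_{r_{a_k}}(m)$, so
  $\tp(a_k, \beta) = \tp(a_k, \beta^m_{a_k})$. The same holds with $\ell$ in place of $k$. Hence
  $a_k$ and $a_\ell$ are not $m$-separated, contrary to the construction.

  \textbf{Case 3: $v = 0$.} By Claim \ref{type_claim}, $\tp(a_k, \beta) \in a_\ell \subseteq q_k$.
  But then $f_{a_k, q_k}(\beta) \neq 0$, which is again a contradiction.
\end{proof}

\section{Spaces whose subspaces are weakly compactly generated} \label{wcg_sect}

It remains to prove Theorems \ref{hereditary_thm} and \ref{wcg_thm}. We need the following
standard properties of WLD spaces (see Chapter 5 of \cite{hmvz}).

\begin{fact} \label{wld_fact}
  Suppose $X$ is WLD. Then every subspace of $X$ is WLD, and there is $\Gamma \subseteq B_X$, with
  dense span, such that $\{\gamma \in \Gamma \mid u(\gamma) \neq 0\}$ is countable for every
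  $u \in X^*$.
\end{fact}

\begin{lemma} \label{subspace_lemma}
  If $X^*$ is thinly fragmented and $Z$ is a subspace of $X$, then $Z^*$ is thinly fragmented.
\end{lemma}

\begin{proof}
  Let $r:X^* \rightarrow Z^*$ be the restriction map, let $W \subseteq B_{Z^*}$ be non-empty and
  compact, and let $\varepsilon > 0$. Choose a minimal compact $W' \subseteq B_{X^*}$ with
  $r[W'] = W$. Let $U' \subseteq W'$ be non-empty, relatively open, and $\varepsilon$-thin, as
  witnessed by $D$. The set $U = W \setminus r[W' \setminus U']$ is relatively open in $W$, and it
  is non-empty by minimality. Since $U \subseteq r[U']$, the set $r[D]$ witnesses that $U$ is
  $\varepsilon$-thin.
\end{proof}

\begin{theorem} \label{generation_thm}
  If $X$ is WLD and $X^*$ is thinly fragmented, then $X$ is WCG.
\end{theorem}

\begin{proof}
  Let $\Gamma$ be as in Fact \ref{wld_fact}. Restriction to $\Gamma$ identifies $B_{X^*}$ with a
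  compact set $K \subseteq [-1,1]^\Gamma$. Throughout the proof, $\varepsilon$ ranges over the
  positive rationals. For $u \in K$, let
  $\supp_\varepsilon(u) = \{\gamma \in \Gamma \mid |u(\gamma)| > \varepsilon\}$. If
  $D \subseteq X^*$ is countable, then so is $\Gamma \setminus D_\perp$. Therefore
  $\bigcup_{u \in U} \supp_\varepsilon(u)$ is countable whenever $U \subseteq K$ is
  $\varepsilon$-thin.

  Define compact sets $K^\varepsilon_\xi$ as follows. Let $K^\varepsilon_0 = K$, take
  intersections at limit stages, and obtain $K^\varepsilon_{\xi+1}$ from $K^\varepsilon_\xi$ by
  removing all of its relatively open $\varepsilon$-thin subsets. By hypothesis, these sets are
  eventually empty. Let $\rk_\varepsilon(u)$ be the ordinal $\xi$ such that
  $u \in K^\varepsilon_\xi \setminus K^\varepsilon_{\xi+1}$.

  Suppose $M \prec H(\theta)$, of any size, has $X$ and $\Gamma$ as elements. For $u \in K$, let
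  $u^M$ agree with $u$ on $\Gamma \cap M$ and vanish on $\Gamma \setminus M$.

  \begin{claim} \label{rank_claim}
    $u^M \in K$. If $\supp_\varepsilon(u) \not\subseteq M$, then
    $\rk_\varepsilon(u^M) > \rk_\varepsilon(u)$.
  \end{claim}

  \begin{proof}
    Consider the sets $B \subseteq K$ that contain $u$ and are defined by requiring finitely many
    coordinates from $\Gamma \cap M$ to lie in given closed rational intervals. Each such $B$ is
    compact and belongs to $M$. By compactness, there is a largest $\xi$ such that
    $B \cap K^\varepsilon_\xi \neq \emptyset$. Call it $\xi_B$, and let
    $B' = B \cap K^\varepsilon_{\xi_B}$. Then $B' \in M$, so we can choose $v_B \in B' \cap M$.
    The support of $v_B$ is countable and hence contained in $M$. It follows that $u^M$ is in the
    closure of the set of all $v_B$. In particular, $u^M \in K$.

    Each $B'$ is compact and disjoint from $K^\varepsilon_{\xi_B + 1}$, so finitely many
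    $\varepsilon$-thin sets cover it. Thus $\bigcup_{v \in B'} \supp_\varepsilon(v)$ is a
    countable element of $M$, and so a subset of $M$. If $\supp_\varepsilon(u) \not\subseteq M$,
    then $u \notin B'$, and hence $\xi_B > \rk_\varepsilon(u)$, for every $B$. All of the $v_B$
    then lie in the closed set $K^\varepsilon_{\rk_\varepsilon(u) + 1}$, and so does $u^M$.
  \end{proof}

  \begin{claim}
    Every $\Delta \subseteq \Gamma$ has a partition into countable sets such that, for all
    $u \in K$ and all $\varepsilon$, $\supp_\varepsilon(u)$ meets only finitely many pieces.
  \end{claim}

  \begin{proof}
    We use induction on $\lambda = |\Delta|$, the countable case being trivial. Let
    $\langle M_\alpha \mid \alpha < \lambda \rangle$ be an increasing, continuous chain of models
    as above, each of size less than $\lambda$, whose union contains $\Delta$. Split $\Delta$ into
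    the layers $\Delta \cap M_0$ and $\Delta \cap (M_{\alpha+1} \setminus M_\alpha)$, and partition
    each layer using the inductive hypothesis. It is enough to see that $\supp_\varepsilon(u)$
    meets only finitely many layers.

    Suppose instead that it meets $M_{\alpha_i + 1} \setminus M_{\alpha_i}$ for each $i < \omega$,
    where $\alpha_0 < \alpha_1 < \ldots$. Let $u_i = u^{M_{\alpha_i}}$. Then
    $u_i = (u_{i+1})^{M_{\alpha_i}}$ and
    $\supp_\varepsilon(u_{i+1}) \not\subseteq M_{\alpha_i}$. By Claim \ref{rank_claim}, the
    ordinals $\rk_\varepsilon(u_i)$ are strictly decreasing, which is impossible.
  \end{proof}

  Take such a partition of $\Gamma$. Enumerate each piece, and divide its $m^{\mathrm{th}}$
  element by $m+1$. Every weak neighborhood of $0$ contains all but finitely many of the
  resulting vectors. Together with $0$, they form a weakly compact set with dense span.
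\end{proof}

The converse uses CH only through the following classical fact.

\begin{fact}[Sierpi\'{n}ski, \cite{sierpinski}] \label{sierpinski_fact}
  Suppose $\mathrm{CH}$ holds and $|P| = \aleph_1$. There are functions
  $\tau_k:\omega_1 \rightarrow P$, for $k < \omega$, such that, for every uncountable
  $S \subseteq \omega_1$, some $\tau_k$ takes each value in $P$ uncountably often on $S$.
\end{fact}

\begin{proof}
  Enumerate ${^\omega}P$ as $\langle g_\xi \mid \xi < \omega_1 \rangle$, and choose
  $\langle \tau_k(\alpha) \mid k < \omega \rangle$ to agree somewhere with $g_\xi$ for each
  $\xi < \alpha$. If $S$ were a counterexample, there would be $\xi$ such that, for each $k$, only
  countably many $\alpha \in S$ satisfy $\tau_k(\alpha) = g_\xi(k)$. Then $S \setminus (\xi+1)$
  would be countable.
\end{proof}

\begin{theorem} \label{bad_subspace_thm}
  Suppose $\mathrm{CH}$ holds and $X$ is a Banach space such that $X^*$ is not thinly fragmented.
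  Then $X$ has a subspace of density $\aleph_1$ that is not WCG.
\end{theorem}

\begin{proof}
  Fix $\varepsilon > 0$ and a non-empty compact $W \subseteq B_{X^*}$ with the following property.
  \begin{itemize}
    \item[$(*)$] If $U \subseteq W$ is non-empty and relatively open and $D \subseteq X^*$ is
      countable, then there are $u \in U$ and a unit vector $v \in D_\perp$ with
      $|u(v)| > \varepsilon$.
  \end{itemize}
  Let $P$ be the set of finite partial functions from $\omega_1$ to the open rational intervals,
  and let $\langle \tau_k \mid k < \omega \rangle$ be as in Fact \ref{sierpinski_fact}.

  We will construct vectors $x_\alpha \in X$, functionals $u_{\alpha,k} \in W$, and an increasing,
  continuous sequence of countable sets $D_\alpha \subseteq B_{X^*}$, for $\alpha < \omega_1$ and
  $k < \omega$. We write $Z_{<\alpha}$ for the closed span of $\{x_\xi \mid \xi < \alpha\}$ and,
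  for $p \in P$,
  \[
    U_p = \{u \in W \mid u(x_\xi) \in p(\xi) \text{ for all } \xi \in \dom(p)\}.
  \]
  The requirements are:
  \begin{enumerate}
    \item[(a)] $x_\alpha \in (D_\alpha)_\perp$, and $\|z\| = \sup_{d \in D_\alpha} |d(z)|$ for all
      $z \in Z_{<\alpha}$;
    \item[(b)] $u_{\alpha,k} \in D_{\alpha+1}$ and $|u_{\alpha,k}(x_\alpha)| > 2^{-k}\varepsilon$;
    \item[(c)] if $p = \tau_k(\alpha)$, $\dom(p) \subseteq \alpha$, and $U_p \neq \emptyset$, then
      $u_{\alpha,k} \in U_p$.
  \end{enumerate}

  Start with $D_0 = \{0\}$, and take unions at limit stages. Given $D_\alpha$ and
  $\langle x_\xi \mid \xi < \alpha \rangle$, use $(*)$ to choose, by recursion on $k$, a functional
  $u_{\alpha,k} \in W$ satisfying (c) and a unit vector $v_k$ such that
  \[
    v_k \in (D_\alpha \cup \{u_{\alpha,\ell} \mid \ell < k\})_\perp \quad \text{and} \quad
    |u_{\alpha,k}(v_k)| > \varepsilon.
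  \]
  Changing the sign of $v_k$ if necessary, we arrange that
  $|u_{\alpha,k}(\sum_{\ell \leq k} 2^{-\ell} v_\ell)| > 2^{-k}\varepsilon$. Let
  $x_\alpha = \sum_k 2^{-k} v_k$. Since $u_{\alpha,k}(v_\ell) = 0$ for $\ell > k$, the inequality
  in (b) holds. Obtain $D_{\alpha+1}$ from $D_\alpha$ by adding all of the $u_{\alpha,k}$ and
  countably many functionals norming the separable space $Z_{<\alpha+1}$.

  Let $Z$ be the closed span of all of the $x_\alpha$, so that
  $Z = \bigcup_{\alpha < \omega_1} Z_{<\alpha}$. Let $Z_{\geq \alpha}$ be the closed span of
  $\{x_\xi \mid \xi \geq \alpha\}$. By (a), $\|z + z'\| \geq \|z\|$ for all $z \in Z_{<\alpha}$ and
  $z' \in Z_{\geq \alpha}$. Hence
  \[
    Z = Z_{<\alpha} \oplus Z_{\geq \alpha} \quad \text{and} \quad
    Z_{\geq \alpha} = Z \cap (D_\alpha)_\perp.
  \]
  Let $\pi_\alpha$ be the associated projection onto $Z_{<\alpha}$. Separable spaces are WCG, so
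  it suffices to show that $Z$ is not WCG. Suppose that $L \subseteq Z$ is weakly compact and has
  dense span.

  \begin{claim}
    For uncountably many $\alpha$, there are $z_\alpha \in L - L$ and a real $t_\alpha \neq 0$
    such that $z_\alpha - t_\alpha x_\alpha \in Z_{\geq \alpha+1}$.
  \end{claim}

  \begin{proof}
    Let $N \prec H(\theta)$ be countable and contain $X$, $L$, and the sequences constructed
    above. Let $\alpha = N \cap \omega_1$. Then $D_\alpha \subseteq N$ and
    $Z \cap N \subseteq Z_{<\alpha}$.

    We first show that $\pi_\alpha[L] \subseteq L$. Fix $z \in L$. By elementarity, there is a
    sequence $\langle w_i \mid i < \omega \rangle$ from $L \cap N$ such that
    $d(w_i) \rightarrow d(z)$ for all $d \in D_\alpha$. It has a weak cluster point
    $w \in L \cap Z_{<\alpha}$. Since $z - w \in (D_\alpha)_\perp$, we have $w = \pi_\alpha(z)$.

    The set $\{z - \pi_\alpha(z) \mid z \in L\}$ is therefore contained in $L - L$. Its span is
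    dense in $Z_{\geq \alpha} = \mathbb{R}x_\alpha + Z_{\geq \alpha+1}$. By (b),
    $x_\alpha \notin Z_{\geq \alpha+1}$, so some member of the set lies outside
    $Z_{\geq \alpha+1}$. Let $z_\alpha$ be such a member.
  \end{proof}

  Choose $t > 0$ and an uncountable set $S$ of such $\alpha$ with $|t_\alpha| \geq t$. Fix $k$
  such that $\tau_k$ takes each value uncountably often on $S$, and let
  $\eta = t2^{-k}\varepsilon$. As $u_{\alpha,k}$ vanishes on $Z_{\geq \alpha+1}$, we have
  $|u_{\alpha,k}(z_\alpha)| > \eta$ for all $\alpha \in S$.

  We now choose $\alpha_0 < \alpha_1 < \ldots$ from $S$ such that
  $z_{\alpha_i} \in Z_{<\alpha_{i+1}}$ and each of the sets
  \[
    W_i = \{u \in W \mid |u(z_{\alpha_j})| > \eta \text{ for all } j < i\}
  \]
  is non-empty. Note that $W_0 = W$. Suppose the $\alpha_j$ have been chosen for $j < i$. Since
  $W$ is bounded in norm and each $z_{\alpha_j}$ is a limit of linear combinations of the $x_\xi$,
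  there is $p \in P$ with $\emptyset \neq U_p \subseteq W_i$. Choose $\alpha_i \in S$ with
  $\tau_k(\alpha_i) = p$, so large that $\dom(p) \subseteq \alpha_i$ and, for all $j < i$,
  $\alpha_j < \alpha_i$ and $z_{\alpha_j} \in Z_{<\alpha_i}$. By (c),
  $u_{\alpha_i,k} \in W_{i+1}$, and the recursion continues.

  By compactness, some $u \in W$ satisfies $|u(z_{\alpha_i})| \geq \eta$ for all $i < \omega$.
  The set $L - L$ is weakly compact, so $\langle z_{\alpha_i} \mid i < \omega \rangle$ has a weak
  cluster point $z$, and $|u(z)| \geq \eta$. Let $\delta = \sup_i \alpha_i$. Then
  $z \in Z_{<\delta}$. Each $d \in D_\delta$ vanishes at all but finitely many $z_{\alpha_i}$, and
  hence at $z$. By (a), $z = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hereditary_thm}]
  If (1) holds for $X$, then it holds for every subspace of $X$, by Fact \ref{wld_fact} and Lemma
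  \ref{subspace_lemma}. Theorem \ref{generation_thm} then gives (2). As WCG spaces are WLD, (2)
  implies (3). Under CH, (3) implies (1) by Theorem \ref{bad_subspace_thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wcg_thm}]
  Work in the L\'{e}vy collapse model, where CH holds. Suppose all subspaces of $X$ of density at
  most $\aleph_1$ are WCG. Apply (3) of Fact \ref{eberlein_fact} to
  $B_{X^*} \subseteq \mathbb{R}^X$. It shows that every continuous image of $B_{X^*}$ of weight at
  most $\aleph_1$ is a continuous image of $B_{Z^*}$ for some subspace $Z$ of density at most
  $\aleph_1$. By (1) and (2) of the same fact, such an image is Eberlein, and hence Corson. By
  Theorem \ref{fm_thm}, $B_{X^*}$ is Corson, so $X$ is WLD. Theorem \ref{hereditary_thm} now shows
  that $X$ is WCG.
\end{proof}

If there are no inaccessible cardinals above the supercompact cardinal, then the extension has no
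measurable cardinals and therefore no $\omega_1$-strongly compact ones. Theorems \ref{fm_thm},
\ref{compact_thm}, and \ref{wcg_thm} thus combine to give the following.

\begin{corollary}
  If the existence of a supercompact cardinal is consistent, then so is the conjunction of the
  following statements:
  \begin{enumerate}
    \item the class of Corson compacta reflects below $\aleph_2$;
    \item every Banach space that is not WCG has a subspace of density $\aleph_1$ that is not WCG;
    \item the class of Eberlein compacta does not reflect below any cardinal.
  \end{enumerate}
\end{corollary}

\end{document}
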